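\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[The range of the BBP transition]{The exact range of the BBP transition for random band matrices}
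\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite-rank perturbation of a periodic random band matrix undergoes the eigenvalue/eigenvector BBP transition, assuming only that the squared entries are uniformly integrable. The transition holds in probability if and only if $b_N\gg\log N$ and the matrix of large entries has norm at most $1+o(1)$. For i.i.d.\ entries and regularly growing band widths, we make this an explicit tail condition. For $b_N\asymp\log N$ and sharp sub-Gaussian entries, the transition takes place at a larger threshold, which we compute, and the eigenvector overlap jumps there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spike of strength $\theta>0$ added to a Wigner matrix can be seen at the edge of the spectrum exactly when $\theta>1$. This is the BBP transition \cite{BBP05,Pec06,BGN11}. If the noise is confined to a band, then each row averages over fewer entries, and the noise may create outliers of its own. The purpose of this paper is to find the band widths and entry distributions for which the transition survives, and to describe what replaces it when the band is too narrow. We work with the following model.

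\begin{defn}[Random band matrix]\label{defn:rbm}
Let $X=X_N$ be an $N\times N$ Hermitian matrix whose entries $(X_{ij})_{i\le j}$ are independent and such that
\begin{enumerate}[label=(\roman*)]
\item the off-diagonal entries are centered, with variance $1+o(1)$ uniformly;
\item the family $(|X_N(i,j)|^2)_{i,j,N}$ is uniformly integrable.
\end{enumerate}
For a band width $b=b_N\to\infty$, let $n=n_N=\min\{2b+1,N\}$ and $B_{ij}=\indc{|i-j|_N\le b}$, where $|\cdot|_N$ is the $N$-periodic distance. We call the entrywise product $\Xi=n^{-1/2}B\circ X$ a \emph{random band matrix} (RBM). We set $\beta=1$ if the entries are real and $\beta=2$ otherwise.
\end{defn}

The spiked model is $M=\Xi+A$, where $A=\sum_{s=1}^r\theta_sa_sa_s^*$. The vectors $a_s$ are deterministic and orthonormal, and the nonzero numbers $\theta_1\ge\dots\ge\theta_r$ do not depend on $N$. We put $\theta_k=0$ for $k>r$. Eigenvalues are listed in decreasing order, $v_k$ is a unit eigenvector for $\lambda_k(M)$, and $P_\theta$ is the projection onto $\ker(\theta-A)$. \emph{Limits of random quantities are taken in probability throughout.} Let
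\[
\rho(\theta)=\theta+\theta^{-1}\quad(\theta>1),\qquad\rho(\theta)=2\quad(\theta\le1).
\]

\begin{defn}[BBP transition]
We say that $M$ has the \emph{BBP transition at $\theta_*\ge1$} if the following statements, and their analogues for $-M=-\Xi-A$, hold for every fixed $k$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\lambda_k(M)\to\rho(\theta_k\vee\theta_*)$.
\item\label{B2} If $\theta_k>\theta_*$, then $\norm{P_{\theta_s}v_k}^2\to\indc{\theta_s=\theta_k}(1-\theta_k^{-2})$ for every $s\le r$.
\item\label{B3} If $\theta_k\le\theta_*$, then $\norm{P_{\theta_s}v_k}\to0$ for every $s\le r$, except possibly when $\theta_s=\theta_*>1$.
\end{enumerate}
The \emph{classical} BBP transition is the case $\theta_*=1$.
\end{defn}

Au \cite{Au23} proved the classical transition, almost surely, for $b_N\gg N^\eps$ and entries with uniformly bounded moments of all orders, and raised the question of the optimal band width. Polylogarithmic band widths were treated in \cite{BCSvH24,GLZ24}. The strongest result we know of is due to Geng, He, Liu, and Zou \cite{GHLZ26}, who allow general variance profiles. For band matrices, they prove \ref{B1} with $\theta_*=1$ in two cases: for sub-Weibull entries of exponent $\alpha\le2$ if $b_N\gg\log^{2/\alpha}N$, and for entries with uniformly integrable $p$th powers, $p\ge4$, if $N=O(b_N^{p/2-1})$. These are sufficient conditions, shown by examples to be sharp within their classes. In the other direction, Altschuler, Oliveira Santos, Tikhomirov, and Youssef \cite{ASTY24} showed that the noise has outliers if the band is replaced by disjoint blocks of size $O(\log N)$.

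Our first result is a necessary and sufficient condition, valid for every RBM. If $b_N\gg\log N$, we fix any sequence $K_N\to\infty$ with $K_N^2\log N\ll n$ and define the \emph{matrix of large entries}
\[
L_{ij}=n^{-1/2}B_{ij}\big(X_{ij}\indc{|X_{ij}|>K_N}-\E[X_{ij}\indc{|X_{ij}|>K_N}]\big).
\]

\begin{thm}\label{thm:criterion}
Let $\Xi$ be an RBM.
\begin{enumerate}[label=(\roman*)]
\item If $b_N\gg\log N$, then $\norm{\Xi}/\rho(\norm L)\to1$.
\item The spiked model $M$ has the classical BBP transition if and only if $b_N\gg\log N$ and $\pr(\norm L>t)\to0$ for every $t>1$.
\end{enumerate}
\end{thm}

For i.i.d.\ entries, the condition on $L$ can be read off from the tail of one entry.

\begin{thm}\label{thm:tails}
Suppose that the entries $(X_{ij})_{i<j}$ have the law of a fixed random variable $Z$, and that each $|X_{ii}|$ is stochastically dominated by $|Z|$. Let $W=W(N)\le N$ satisfy $W(N+1)\sim W(N)$.
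\begin{enumerate}[label=(\roman*)]
\item Let $W/\log^2N$ be eventually nondecreasing and $n\sim W$. Then the classical BBP transition holds if and only if
\begin{equation}\label{eq:tail}
NW\,\pr\big(|Z|>t\sqrt W\big)\to0
\end{equation}
for every $t>1$.
\item Let $W/\log N$ be eventually nondecreasing. Then the classical BBP transition holds for all band widths $b_N\asymp W$ if and only if $W\gg\log N$ and \eqref{eq:tail} holds for every $t>0$.
\end{enumerate}
\end{thm}

For example, if $0<\mu\le1$, then the transition holds for $b_N\asymp N^\mu$ if and only if $t^{2+2/\mu}\pr(|Z|>t)\to0$ as $t\to\infty$. For regularly varying tails, the exponent $2+2/\mu$ was identified in \cite{BGP14}.

It remains to describe band widths $b_N=O(\log N)$. For a compactly supported step function $u\ge0$ on $\R$ and $\theta>1$, define
\begin{gather}
Q(u)=\iint_{|x-y|\le1/2}u(x)u(y)\,dx\,dy,\qquad J_\theta(u)=\int\big(u-\log(1+u)\big)\,dx-\frac{Q(u)}{2\theta^2},\notag\\
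\cI(\theta)=\inf_{u\ne0}\ \max_{t\ge0}J_\theta(tu).\label{eq:rate}
\end{gather}
The function $\cI$ is an increasing bijection from $(1,\infty)$ to $(0,\infty)$ (Lemma \ref{lem:rate}). For $c\in(0,\infty)$, we can therefore define $\theta_c>1$ by
\[
\beta c\,\cI(\theta_c)=2.
\]
Let $\F=\R$ if $\beta=1$ and $\F=\C$ if $\beta=2$. As in \cite{GH20}, the entries are called \emph{sharp sub-Gaussian} if $\E e^{\real(\zeta X_{ij})}\le e^{|\zeta|^2/(2\beta)}$ and $\E e^{tX_{ii}}\le e^{t^2/\beta}$ for all $i<j$, $\zeta\in\F$, and $t\in\R$. Examples are the entries of the GOE/GUE, Rademacher variables, and uniform variables on $[-\sqrt3,\sqrt3]$.

\begin{thm}\label{thm:critical}
Let $\Xi$ be an RBM with $n/\log N\to c\in(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item For every fixed $k$, we have $\lambda_k(\pm\Xi)\ge\rho(\theta_c)-o(1)$.
\item If the entries are sharp sub-Gaussian, then $\norm\Xi\to\rho(\theta_c)$ and $M$ has the BBP transition at $\theta_c$.
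\item The conclusions of (ii) also hold if $\E\exp(|X_{ij}|^2/K^2)\le2$ for all $i,j$ and $c$ exceeds a constant $c_0(K)$. For $\beta=2$, we assume here that $\E X_{ij}^2=0$ for $i<j$.
\end{enumerate}
If instead $n/\log N\to0$, then $\lambda_k(M)\to\infty$ and $\norm{Av_k}\to0$ for every RBM and every fixed $k$.
\end{thm}

Thus, for a single spike in the setting of (ii), the limit of $|\inn{a_1}{v_1}|^2$ jumps from $0$ to $1-\theta_c^{-2}$ as $\theta_1$ crosses $\theta_c$. By (i), no entry distribution has a smaller spectral edge than the Gaussian one.

Let us sketch the proofs and indicate their sources. We first extend the isotropic global law of \cite{Au23} to Definition \ref{defn:rbm}, using a variant of the nonbacktracking expansion (cf.\ \cite{Sod10}). It implies that the outliers of $M$ are those of $\Xi$ together with the usual ones due to $A$. As in \cite{Noi21,Au23}, the eigenvectors are then handled through spectral measures. The problem is thereby reduced to locating the edge of $\Xi$, which can be done on windows of length $O(n)$.

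For $b_N\gg\log N$, we regard $L$ as one more spike. This point of view appears in \cite{Aug16}, and the formula $\rho(\max_{i,j}|\Xi_{ij}|)$ for the edge was proved for critical power tails by Diaconu \cite{Dia22} in the Wigner case and by Han \cite{Han24} for polynomial band widths. Related formulas for sparse random graphs appear in \cite{TY21,ADK21}. In our setting, the large entries need not be isolated and $L$ may have full rank. However, in every window it has only $o(n)$ eigenvalues of significant size, and this is few enough for a net argument.

For $b_N\asymp\log N$, the edge is set by the most atypical window. The functional in \eqref{eq:rate} is the version on the line of the rate function found by Ducatez, Guionnet, and Husson \cite{DGH24} for sharp sub-Gaussian matrices with a piecewise continuous variance profile. We follow the tilting strategy of \cite{GH20,DGH24}, with Gaussian integrals in place of spherical ones. We give complete proofs, since we need the lower bound without exponential moments and the upper bound beyond the sharp class. Part (iii) is an analogue of the universality near the edge proved for Wigner matrices in \cite{CDG23}, and it borrows the idea of separating the large coordinates of the eigenvector.

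\begin{rem}
The power $2$ of the logarithm in Theorem \ref{thm:tails}(i) cannot be lowered. Let $1<\alpha<2$ and $n\sim\log^{2/\alpha}N$, and give all entries a real symmetric law with $-\log\pr(Z>t)\sim at^\alpha$, where $a>1$. Then \eqref{eq:tail} holds for every $t>1$. Since $\alpha>1$, there are $x,y>0$ with $x+y>1>x^\alpha+2y^\alpha$. A given $2\times2$ diagonal block of $L$ has off-diagonal entries at least $x$ and diagonal entries at least $y$ with probability $N^{-a(x^\alpha+2y^\alpha)+o(1)}$. If $a$ is close to $1$, then such a block exists with probability tending to one. Hence $\norm L\ge x+y$, and the transition fails.
\end{rem}

\begin{rem}
Some condition on the entries is needed in Theorem \ref{thm:critical}(ii)--(iii). A law with $-\log\pr(|Z|>t)\sim at^2$ produces entries of $\Xi$ of size $(ac)^{-1/2}+o(1)$, which exceeds $\rho(\theta_c)$ for small $a$. We do not compute the edge for such laws. We also do not address almost sure convergence or general variance profiles, for which see \cite{GHLZ26}.
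\end{rem}

\section{Background}

We write $\inn xy=x^*y$ and $S=B/n$, so that $S$ is doubly stochastic. For a vector $y$, the expression $|y|^2$ is understood entrywise, and $[y]$ is the diagonal matrix with diagonal $y$. An \emph{arc} is a set $I$ of cyclically consecutive indices, and $H_I$ is obtained from $H$ by setting the entries outside $I\times I$ to zero. A matrix is \emph{banded} if it vanishes wherever $B$ does. Our statements concern arbitrary sequences of deterministic data, so they are automatically uniform in those data, and we may pass to subsequences freely. We will also use RBMs of a dimension $\ell$ other than $N$.

Let $\tau$ denote integration against the semicircle law on $[-2,2]$, and let $m(z)=\tau((z-x)^{-1})$. For $z\notin[-2,2]$, we have $|m(z)|<1$ and $z=m(z)+m(z)^{-1}$. For $\theta>1$ and $z=\rho(\theta)$,
\begin{equation}\label{eq:semicircle}
m(z)=\frac1\theta,\qquad\tau\Big(\frac x{z-x}\Big)=\frac1{\theta^2},\qquad\tau(\log(z-x))=\log\theta+\frac1{2\theta^2}.
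\end{equation}
The function $m/(1-\theta m)$ is the Stieltjes transform of a probability measure $\mu_\theta$. It has an atom of mass $1-\theta^{-2}$ at $\theta+\theta^{-1}$ if $|\theta|>1$, and it has no other atoms \cite{Noi21}. We use the following known estimates.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} Let $H$ be $N\times N$ Hermitian with independent centered entries. If $\max_i\sum_j\E|H_{ij}|^2\le s^2+o(1)$ and $\max_{i,j}\norm{H_{ij}}_{L^\infty}=o(\log^{-1/2}N)$, then $\norm H\le2s+o(1)$. See \cite[Theorem 4.8]{LvHY18}, and \cite[Lemmas 3.1 and 3.2]{GHLZ26} for complex entries.
\item\label{F2} Let $G$ be $N\times N$ real symmetric with independent centered Gaussian entries, and let $p=\lceil\log N\rceil$. Then $(\E\norm G^{2p})^{1/p}\le C(\max_i\sum_j\E G_{ij}^2+p\max_{i,j}\E G_{ij}^2)$. This is \cite[Theorem 1.1]{BvH16} combined with Gaussian concentration.
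\item\label{F3} A convex $1$-Lipschitz function of independent complex variables bounded by $K$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/(CK^2)}$ \cite{Tal95}.
\item\label{F4} In a product of $d$ probability spaces, the Hamming distance to a set of measure at least $1/2$ exceeds $t$ with probability at most $2e^{-t^2/d}$ \cite{Tal95}.
\end{enumerate}

The next lemma is a discrete form of IMS localization.

\begin{lemma}[Localization]\label{lem:local}
Let $H$ be Hermitian and banded, and let $R\ge1$ be an integer with $N\ge(R+1)n$. Then $\lambda_1(H)\le\max_I\lambda_1(H_I)+\norm H/R$, where $I$ ranges over the arcs of length $Rn$.
\end{lemma}
\begin{proof}
For $b\le k\le N-b$, let $\Phi_k=k^{-1}\sum_{|I|=k}H_I$. Each index lies in $k$ arcs, so $\lambda_1(\Phi_k)\le\max_{|I|=k}\lambda_1(H_I)$ and $\norm{\Phi_k}\le\norm H$. Moreover, $(\Phi_k)_{ij}=(1-|i-j|_N/k)H_{ij}$. Hence $H-\Phi_{Rn}=\frac b{Rn}(H-\Phi_b)$, which has norm at most $\norm H/R$.
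\end{proof}

We decouple the large entries by resampling, as in \cite{Agg19,Han24}.

\begin{defn}[Resampling]\label{defn:resample}
Let $K_N\to\infty$. For $i<j$, let $Y_{ij}=X_{ij}$ if $|X_{ij}|\le K_N$. Otherwise, let $Y_{ij}$ be a fresh sample from the law of $X_{ij}$ conditioned on $|X_{ij}|\le K_N$. Set $Y_{ji}=\overline{Y_{ij}}$ and $Y_{ii}=0$.
\end{defn}

The matrix $Y$ is independent of $(X_{ij}\indc{|X_{ij}|>K_N})_{i,j}$ and of the diagonal of $X$. For $i\ne j$, we have $|Y_{ij}|\le|X_{ij}|\wedge K_N$, and so, uniformly,
\begin{equation}\label{eq:resample}
\E\big[|X_{ij}-Y_{ij}|^2\,\big|\,Y\big]\le4\,\E\big[|X_{ij}|^2;|X_{ij}|>K_N\big]=o(1).
\end{equation}

We close this section with the properties of $\cI$. Since $Q(u)\le\norm u_2^2$, the function
\[
\frac1t\frac d{dt}J_\theta(tu)=\int\frac{u^2}{1+tu}-\frac{Q(u)}{\theta^2}
\]
decreases strictly from a positive value to a negative one if $u\ne0$. Thus $t\mapsto J_\theta(tu)$ has a unique maximizer $t_*$. We call $u$ \emph{maximal} if $t_*=1$. If $t_*\ge1$, then $\theta^{-2}Q(u)\le\int u^2/(1+u)$, whence
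\begin{equation}\label{eq:h}
J_\theta(u)\ge\int h(u),\qquad h(x):=x-\log(1+x)-\frac{x^2}{2(1+x)}=\int_0^x\frac{s^2\,ds}{2(1+s)^2}.
\end{equation}
Note that $h$ is convex and that $0<h(x)\le x/2$ for $x>0$.

\begin{lemma}[Rate function]\label{lem:rate}
The function $\cI$ is a continuous increasing bijection from $(1,\infty)$ to $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\theta$ range over a compact subinterval of $(1,\infty)$, and fix $\eta>0$ with $(1+\eta)^3\le\theta^2$ there. For a maximal $u$, write $u=u_1+u_2$ with $u_1=u\indc{u\le\eta}$. By Young's convolution inequality,
\[
(1+\eta)^2\norm{u_1}_2^2+\eta\norm{u_2}_1\le\theta^2\int\frac{u^2}{1+u}=Q(u)\le(\norm{u_1}_2+\norm{u_2}_1)^2\le(1+\eta)\norm{u_1}_2^2+C\norm{u_2}_1^2.
\]
It follows that $\norm{u_2}_1\ge1/C$ and $Q(u)\le C\norm{u_2}_1^2$. By \eqref{eq:h}, we also have $\norm{u_2}_1\le CJ_\theta(u)$. So, for any $u\ne0$, the function $\phi_u(\theta)=\max_tJ_\theta(tu)$ satisfies $\phi_u\ge1/C$ and $0\le\phi_u'=\theta^{-3}Q(t_*u)\le C\phi_u^2$. The functions $1/\phi_u$ are therefore uniformly bounded and uniformly Lipschitz. Their supremum is $1/\cI$, so $\cI$ is positive and continuous.

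For $\lambda\ge1$, the convexity of $x-\log(1+x)$ gives $J_{\lambda\theta}(\lambda^2u)\ge\lambda^2J_\theta(u)$. Hence $\cI(\lambda\theta)\ge\lambda^2\cI(\theta)$, and $\cI$ increases strictly to infinity. Finally, the indicator function of $[0,T]$ has $Q=T-1/4$ for $T\ge1/2$. With $T=1/(\theta-1)$, it gives $\cI(\theta)=O((\theta-1)^2)$ as $\theta\downarrow1$.
\end{proof}

\section{Proofs of the main results}

\subsection{The isotropic global law}

\begin{lemma}[Path vectors]\label{lem:paths}
Let $\Xi$ be an RBM and $a$ a deterministic unit vector. There are random vectors $q_{-1}=0$, $q_0=a$, $q_1,q_2,\dots$ such that for every fixed $k\ge0$ and every deterministic $x$,
\[
\E\norm{q_k}^2\le1+o(1),\qquad\E|\inn x{q_k}|^2\le C_k\inn{|x|^2}{S^k|a|^2},\qquad\E\norm{\Xi q_k-q_{k+1}-q_{k-1}}^2\to0.
\]
\end{lemma}
\begin{proof}
Centering the diagonal changes $\Xi$ by $O(n^{-1/2})$ in norm, so we may assume that all entries are centered. Let $\Xi'$ be obtained by truncating the $X_{ij}$ at $n^{1/4}$ and recentering. Then $|\Xi'_{ij}|\le2n^{-1/4}$ and $\E|\Xi_{ij}-\Xi'_{ij}|^2=o(1)S_{ij}$. Define
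\[
q_k(j)=\sum\Xi'_{i_ki_{k-1}}\cdots\Xi'_{i_1i_0}a(i_0),
\]
where the sum is over distinct $i_0,\dots,i_k$ with $i_k=j$.

Products of centered functions of distinct entries are orthogonal unless they involve the same set of entries. In each sum below, a given set of entries occurs $O_k(1)$ times. The second moment of the sum is then at most $C_k$ times the sum of the second moments. For $q_k(j)$ itself, each set occurs only once. This proves the first two bounds.

In $(\Xi q_k)(j)$, a step from $i_k$ to $j$ is appended to the path. We distinguish three cases, and measure errors by $\E\norm\cdot^2$. The terms with $j\notin\{i_0,\dots,i_k\}$ give $q_{k+1}$, with an error $o(1)$ from replacing $\Xi$ by $\Xi'$ in the last step. If $j$ lies on the path and $j\ne i_{k-1}$, then the last step uses a new entry and there are at most $k+1$ choices of $j$. These terms give an error $O(1/n)$. The terms with $j=i_{k-1}$ give the sum defining $q_{k-1}(j)$, with each path weighted by
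\[
\sum_{l\notin\{i_0,\dots,i_{k-1}\}}\Xi_{jl}\Xi'_{lj}.
\]
This weight has mean $1+o(1)$. Its centered part gives an error of at most $C_k\max_j\sum_l\E|\Xi_{jl}\Xi'_{lj}|^2=O(n^{-1/2})$.
\end{proof}

For $0<|\mu|<1$ and fixed $p$, the vector $y=\sum_{k=0}^p\mu^kq_k$ therefore satisfies, with errors in $L^2$,
\begin{equation}\label{eq:telescope}
(\mu+\mu^{-1}-\Xi)y=\mu^{-1}a+\mu^{p+1}q_p-\mu^pq_{p+1}+o(1),\qquad\inn ay=1+o(1).
\end{equation}
The second relation uses that the entries of $S^k$ are at most $1/n$ for $k\ge1$.

\begin{prop}[Isotropic global law]\label{prop:iso}
Let $\Xi$ be an RBM, let $a,a'$ be deterministic unit vectors, and let $f$ be a bounded Borel function that is continuous near $[-2,2]$. Then $\inn{a'}{f(\Xi)a}-\inn{a'}a\tau(f)\to0$.
\end{prop}
\begin{proof}
For $z\notin\R$, take $\mu=m(z)$ in \eqref{eq:telescope}, apply $(z-\Xi)^{-1}$, and pair with $a$. Letting $N\to\infty$ and then $p\to\infty$ gives $\inn a{(z-\Xi)^{-1}a}\to m(z)$. The result follows from the Stieltjes continuity theorem and polarization.
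\end{proof}

Averaging over the coordinate vectors, we recover the semicircle law for $\Xi$. In particular, $\lambda_k(\Xi)$ and $\lambda_k(M)$ are at least $2-o(1)$ for fixed $k$. The next result requires no bound on $\norm\Xi$.

\begin{prop}[Superposition]\label{prop:super}
Let $\Xi$ be an RBM, and let $\nu_1\ge\nu_2\ge\cdots$ list the numbers $(\lambda_k(\Xi)\vee2)_{k\le N}$ together with $(\rho(\theta_s))_{s\le r}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\max_{k\le N}|(\lambda_k(M)\vee2)-\nu_k|\to0$.
\item If $\lambda_k(M)\to\lambda\in[2,\infty]$ and $\lambda$ is not an atom of $\mu_{\theta_s}$, then $\inn{a_s}{v_k}\to0$.
\item If $\lambda_k(\pm\Xi)\to\rho(\theta_*)$ for every fixed $k$, then $M$ has the BBP transition at $\theta_*$.
\item The classical BBP transition holds if and only if $\norm\Xi\to2$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $A=U\Theta U^*$ with $U=(a_1,\dots,a_r)$. Let $\Pi$ be the spectral projection of $\Xi$ on $[-2-\eps,2+\eps]$. By Proposition \ref{prop:iso}, $\norm{U-\Pi U}\to0$, so $M=\Xi+\Pi A\Pi+o(1)$ in norm. The matrix $\Xi+\Pi A\Pi$ commutes with $\Pi$ and agrees with $\Xi$ on $\ker\Pi$. On the range of $\Pi$, conjugation by $(x-\Xi)^{-1/2}$ shows that its number of eigenvalues above $x>2+\eps$ equals the number of eigenvalues above $1$ of
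\[
\Theta U^*\Pi(x-\Xi)^{-1}\Pi U\to m(x)\Theta.
\]
For $x\notin\{\rho(\theta_s)\}_{s\le r}$, this number tends to $\#\{s:\rho(\theta_s)>x\}$. As $\eps$ is arbitrary, (i) follows.

For $z\notin\R$, let $G=U^*(z-\Xi)^{-1}U$. The resolvent identity gives $U^*(z-M)^{-1}U=(1-G\Theta)^{-1}G\to m(z)(1-m(z)\Theta)^{-1}$. Hence, for bounded continuous $f$,
\begin{equation}\label{eq:spectral}
\inn{a_s}{f(M)a_{s'}}\to\indc{s=s'}\int f\,d\mu_{\theta_s},
\end{equation}
which implies (ii).

Under the hypothesis of (iii), part (i) gives \ref{B1}. Part (ii) then gives \ref{B3} and the vanishing limits in \ref{B2}. Suppose that $\theta_k>\theta_*$, let $P=P_{\theta_k}$, and let $E$ be the spectral projection of $M$ on a small interval around $\rho(\theta_k)$. By \eqref{eq:spectral}, $PEP=(1-\theta_k^{-2})P+o(1)$. By \ref{B1}, $E$ and $P$ have equal ranks with probability tending to one. Since $EPE$ and $PEP$ have the same nonzero eigenvalues, we get $EPE=(1-\theta_k^{-2})E+o(1)$. This completes the proof of \ref{B2}.

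One direction of (iv) follows from (iii). For the other, let $j=\#\{s:\theta_s>1\}$. Then \ref{B1} and (i) give $\nu_{j+1}\to2$, which forces $\lambda_1(\Xi)\to2$. The same argument applies to $-\Xi$.
\end{proof}

\subsection{Large entries as spikes}

We measure the local size of a matrix $D$ by
\[
\omega(D)=\max_i\sum_{j,k}S_{ij}|D_{jk}|^2.
\]

\begin{prop}\label{prop:spikes}
Let $H$ be an RBM with zero diagonal whose entries are uniformly $o(\log^{-1/2}N)$. Let $D$ be deterministic, Hermitian, and banded, with $\norm D=O(1)$ and $\omega(D)\to0$. Then
\[
\lambda_1(H+D)-\rho(\lambda_1(D))\to0.
\]
\end{prop}
\begin{proof}
The hypothesis implies $n\gg\log N$. Truncate the entries of $\sqrt nH$ at a large constant $K$, recenter them, and rescale them to unit variance. By uniform integrability and \ref{F1}, this changes $H$ in norm by at most $\eta(K)+o(1)$, where $\eta(K)\to0$ as $K\to\infty$. We may thus assume that the entries of $\sqrt nH$ are uniformly bounded. We may also assume that $\lambda_1(D)\vee1\to\theta$.

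We start with the upper bound. By \ref{F1} and Proposition \ref{prop:super}, $\lambda_1(H+\theta xx^*)\to\rho(\theta)$ uniformly over unit vectors $x$. By \ref{F3}, for every $\eps>0$ there is $\delta>0$ such that for large $N$,
\begin{equation}\label{eq:rankone}
\sup_{\norm x=1}\pr\big(\lambda_1(H+\theta xx^*)>\rho(\theta)+\eps\big)\le e^{-\delta n}.
\end{equation}
Fix $R$, and let $I$ be an arc of length $Rn$, or the whole index set if $N<(R+1)n$. Then $\norm{D_I}_\HS^2\le(R+1)n\,\omega(D)$. So the spectral projection $\Pi_I$ of $D_I$ on $(\eps,\infty)$ has rank $o(n)$, and the unit sphere of its range has an $\eps$-net of size $e^{o(n)}$. Furthermore, $D_I\le\theta\Pi_I+\eps$ for large $N$, and if $\Pi_I\neq0$, then
\[
\lambda_1(H+\theta\Pi_I)=\sup\{\lambda_1(H+\theta xx^*):\Pi_Ix=x,\ \norm x=1\}.
\]
We take a union bound in \eqref{eq:rankone} over the $Ne^{o(n)}=e^{o(n)}$ points of these nets. With probability tending to one, $\lambda_1(H+D_I)\le\rho(\theta)+(2+2\theta)\eps$ for all $I$, and then the same bound holds for $\lambda_1((H+D)_I)$. Lemma \ref{lem:local} gives $\lambda_1(H+D)\le\rho(\theta)+O(\eps+1/R)$.

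We turn to the lower bound. Since $\norm D_\HS^2\le N\omega(D)$, the Hoffman--Wielandt inequality shows that $H+D$ obeys the semicircle law. This settles the case $\theta=1$. If $\theta>1$, apply Lemma \ref{lem:paths} to $H$ and a top eigenvector $a$ of $D$. Summing the second bound of the lemma over the columns of $D$ gives $\E\norm{Dq_k}^2\le C_k\omega(D)$ for $k\ge1$. By \eqref{eq:telescope} with $\mu=1/\theta$,
\[
\E\norm{(\rho(\theta)-H-D)y}^2\le4\theta^{-2p}+o(1),\qquad\norm y\ge1-o(1).
\]
As $p$ is arbitrary, the distance from $\rho(\theta)$ to the spectrum of $H+D$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(i)]
Let $H=n^{-1/2}B\circ(Y-\E Y)$, with $Y$ as in Definition \ref{defn:resample}. This is an RBM as in Proposition \ref{prop:spikes}, and it is independent of $L$. All entries of $\Xi-H-L$ are $O(K_N/\sqrt n)$. The off-diagonal ones are independent and centered, with variance $o(1/n)$ by \eqref{eq:resample}. Hence $\norm{\Xi-H-L}\to0$ and $\norm H\le2+o(1)$ by \ref{F1}.

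Fix $T>1$. For each $i$, the quantity $\sum_{j,k}B_{ij}(|L_{jk}|^2\wedge T^2)$ is a sum of independent variables in $[0,2T^2]$ with total mean $o(n)$. It exceeds $\eps n$ with probability at most $\exp(-\eps n/(2T^2)+o(n))=o(1/N)$. Thus $\omega(L)\indc{\norm L\le T}\to0$. Conditioning on $L$ and applying Proposition \ref{prop:spikes} to $\pm(H+L)$, we find that
\[
\big(\norm\Xi-\rho(\norm L)\big)\indc{\norm L\le T}\to0.
\]
On the event $\norm L>T$, the triangle inequality shows that $\norm\Xi/\rho(\norm L)$ is within $3/T+o(1)$ of $1$. Now let $T\to\infty$.
\end{proof}

\subsection{Large deviations in a window}

In this section, $H$ is an RBM of dimension $\ell=O(n)$, and $X_{ij}$ denotes its unnormalized entries. We fix $\theta>1$ and write $m=1/\theta$. For $y\in\F^\ell$, set
\[
\Lambda(y)=\log\E\exp\big(\tfrac\beta2\inn y{Hy}\big).
\]
Let $\cN(w,\Sigma)$ be the Gaussian law on $\F^\ell$ whose density is a constant multiple of
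\[
(\det\Sigma)^{-\beta/2}\exp\big(-\tfrac\beta2\inn{y-w}{\Sigma^{-1}(y-w)}\big).
\]

\begin{prop}[Lower bound]\label{prop:lower}
For every $\eps>0$, there is an integer $R$ with the following property. Let $\ell=4Rn$, and let $H$ have zero diagonal and $|X_{ij}|\le2\log n$. For large $n$, with probability at least $\exp(-\frac\beta2n(\cI(\theta)+\eps))$, some interval $I\subset\{1,\dots,\ell\}$ of length $Rn$ satisfies $\lambda_1(H_I)\ge\rho(\theta)-\eps$.
\end{prop}
\begin{proof}
\emph{Step 1: the profile.} Choose $u$ with $\max_tJ_\theta(tu)<\cI(\theta)+\eps/2$. Choose $R$ such that $u$ is supported in $(-R,R)$ and $(3+\theta)/R<\eps/2$. Let
\[
u_i=t\,u(i/n-2R),\qquad g_i=m(1+u_i).
\]
The norm of $[g]^{1/2}S[g]^{1/2}$ is continuous in $t$ and equals $m<\theta$ at $t=0$. Testing on a short interval on which $u>0$ shows that it grows at least linearly in $t$, uniformly for large $n$. We can therefore choose a bounded sequence $t=t_n$ for which this norm equals $\theta$. Note that $g=m$ on the arc $I_0=\{i\le Rn\}\cup\{i>3Rn\}$.

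Put $\kappa_{ij}=\E X_{ij}^2$ if $\beta=2$, and $\kappa=0$ if $\beta=1$. There is a set $\mathcal Y$ of $\cN(0,[g])$-measure $1-o(1)$ on which $\norm y_\infty\le\log n$ and
\begin{gather}
\norm y^2=\sum_ig_i+o(n),\qquad\sum_i|y_i|^2/g_i=\ell+o(n),\label{eq:typ1}\\
\sum_{i,j}S_{ij}\big(|y_iy_j|^2+\real(\kappa_{ij}\bar y_i^2y_j^2)\big)=\inn g{Sg}+o(n),\label{eq:typ2}\\
\norm{T[|y|^2-g]T}+\norm{T[\bar y^2](T\circ\kappa)}\le n^{-1/4}\qquad\text{for }T\in\{S,S_{I_0}\}.\label{eq:typ3}
\end{gather}
Indeed, the sums in \eqref{eq:typ1} and \eqref{eq:typ2} have variance $O(n)$, and the matrices in \eqref{eq:typ3} have expected squared Hilbert--Schmidt norm $O(1/n)$.

\emph{Step 2: the tilted law.} For $y\in\mathcal Y$, define $d\Q_y=\exp(\frac\beta2\inn y{Hy}-\Lambda(y))\,d\pr$. The entries stay independent, and $X_{ij}$ is tilted by the exponent $\beta n^{-1/2}\real(\bar y_iX_{ij}y_j)=O(n^{-1/2}\log^3n)$. Taylor expansion and \eqref{eq:typ2} give
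\begin{equation}\label{eq:Lambda}
\Lambda(y)=\tfrac\beta4\inn g{Sg}+o(n).
\end{equation}
The same expansion shows that under $\Q_y$ we have $H=\widetilde H+D$, where $\widetilde H$ is an RBM as in Proposition \ref{prop:spikes} and the mean $D$ satisfies
\[
\big\lVert D-[y]S[\bar y]-[\bar y](S\circ\kappa)[y]\big\rVert_\HS\to0.
\]
In particular, $\norm D_\HS=O(1)$ and $\omega(D)\to0$.

For $T$ as in \eqref{eq:typ3}, let $D'=[y]T[\bar y]$ and $D''=[\bar y](T\circ\kappa)[y]$. The matrix $D'$ is unitarily equivalent to its entrywise absolute value, so $\lambda_1(D')=\norm{D'}$ and $\norm{D''}\le(1+o(1))\norm{D'}$. Using \eqref{eq:typ3} twice,
\[
\norm{D'}^2=\norm{[y]T[g]T[\bar y]}+o(1)=\norm{[g]^{1/2}T[|y|^2]T[g]^{1/2}}+o(1)=\norm{[g]^{1/2}T[g]^{1/2}}^2+o(1).
\]
By \eqref{eq:typ3} again, $\norm{D'D''}\to0$. Hence $(D'+D'')^k=(D')^k+(D'')^k+o(1)$ for each $k$, which gives $\norm{D'+D''}\le\norm{D'}+o(1)$. For $T=S$, it also follows that $D''$ asymptotically annihilates a top eigenvector of $D'$. We conclude that
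\[
\lambda_1(D)\to\theta,\qquad\norm D\to\theta,\qquad\norm{D_{I_0}}\le m+o(1).
\]
By Proposition \ref{prop:spikes}, under $\Q_y$ we have $\lambda_1(H)\to\rho(\theta)$ and $\lambda_1(H_{I_0})\le2+o(1)$. Moreover, $\norm H\le2+\theta+o(1)$, and $H$ obeys the semicircle law. We may assume that $\rho(\theta)-\eps>2$. Lemma \ref{lem:local} then provides an arc $I$ of length $Rn$ with $\lambda_1(H_I)\ge\rho(\theta)-\eps$. This arc is not contained in $I_0$, so it is an interval.

\emph{Step 3: the cost of the tilt.} Fix $\eta>0$ and let $z=\rho(\theta)+\eta$. Let $\mathcal E$ be the event that an interval as in the statement exists, that $\lambda_1(H)<z$, and that $\log\det(z-H)\ge\ell(m^2/2-\log m)$. Let $\Q=\int_{\mathcal Y}\Q_y\,\cN(0,[g])(dy)$. By Step 2 and \eqref{eq:semicircle}, $\Q(\mathcal E)\to1$. On $\mathcal Y$, the relations \eqref{eq:typ1} and \eqref{eq:Lambda} give
\[
\inn y{Hy}-\tfrac2\beta\Lambda(y)-\sum_i\frac{|y_i|^2}{g_i}=-\inn y{(z-H)y}+z\sum_ig_i-\tfrac12\inn g{Sg}-\ell+o(n).
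\]
We extend the resulting Gaussian integral from $\mathcal Y$ to $\F^\ell$. On $\mathcal E$, this yields
\begin{align*}
\frac2\beta\log\frac{d\Q}{d\pr}&\le z\sum_ig_i-\tfrac12\inn g{Sg}-\ell-\sum_i\log g_i-\log\det(z-H)+o(n)\\
&\le\sum_i\big(u_i-\log(1+u_i)\big)-\frac{m^2}2\sum_{i,j}S_{ij}u_iu_j+O(\eta n)=nJ_\theta(t_nu)+O(\eta n).
\end{align*}
Here we used $z=m+m^{-1}+\eta$ and the fact that $S$ is stochastic. Taking $\eta$ small gives the required lower bound on $\pr(\mathcal E)$.
\end{proof}

For the upper bound, we assume that for some $\gamma\ge0$ and all $i<j$, $\zeta\in\F$, and $t\in\R$,
\begin{equation}\label{eq:mgf}
\log\E e^{\real(\zeta X_{ij})}\le\frac{|\zeta|^2}{2\beta}\big(1+o(1)+\gamma(|\zeta|\wedge1)\big),\qquad\log\E e^{tX_{ii}}\le(1+\gamma)\frac{t^2}\beta,
\end{equation}
where the $o(1)$ is uniform. Sharp sub-Gaussian entries satisfy this with $\gamma=0$. The entries in Theorem \ref{thm:critical}(iii) satisfy it with $\gamma=\gamma(K)$ once the diagonal is centered: use Taylor expansion for $|\zeta|\le1$ and the sub-Gaussian bound otherwise.

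\begin{prop}[Upper bound]\label{prop:upper}
There is $\iota\in(0,\infty]$, depending only on $\gamma$ and infinite for $\gamma=0$, with the following property. Fix an integer $R$, and let $\ell=(R+2)n$ and $I=\{1,\dots,Rn\}$. If \eqref{eq:mgf} holds, then
\[
\pr\big(\lambda_1(H_I)\ge\rho(\theta)\big)\le\exp\big(-\tfrac\beta2n(\cI(\theta)\wedge\iota)+o(n)\big).
\]
\end{prop}
\begin{proof}
The constants implicit in $O(\cdot)$ may depend on $\theta$, $R$, and $\gamma$, while $C_0$ denotes an absolute constant.

\emph{Step 1: a regularity event.} Let $z=\rho(\theta)$. Let $f$ be the continuous function that equals $(z-x)^{-1}$ on $[-2,2]$ and is constant on either side, and put $\Sigma=f(H)$. Define
\[
\Delta(H)=\Big(\frac1\ell\sum_i|\Sigma_{ii}-m|^2\Big)^{1/2}+\Big|\frac{\Tr H\Sigma}\ell-m^2\Big|+\Big|\frac{\log\det\Sigma}\ell-\log m+\frac{m^2}2\Big|.
\]
Proposition \ref{prop:iso}, \eqref{eq:semicircle}, and the bound $\E\Tr H^2=O(\ell)$ show that $\Delta(H)\to0$. We claim that for every $\eta>0$, the probability that $\Delta(H)>\eta$ is exponentially small in $n^2$.

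The functions $f$, $xf$, and $\log f$ are Lipschitz, so $\Delta$ is Lipschitz with respect to $\ell^{-1/2}\norm\cdot_\HS$. Given $\delta>0$, Chernoff's inequality provides $T$ such that
\[
\sum_{i,j}B_{ij}|X_{ij}|^2\indc{|X_{ij}|>T}\le\delta n^2
\]
outside an event whose probability is exponentially small in $n^2$. Let $\mathcal A$ be the set of matrices that satisfy this bound and $\Delta\le\eta/2$. By \ref{F4}, outside another such event, $H$ differs from some $H'\in\mathcal A$ in at most $\delta n^2/T^2$ entries. Then $\norm{H-H'}_\HS^2\le C_0\delta n$, and the claim follows by taking $\delta$ small.

From now on, we fix a small $\eta$ and a realization of $H$ with $\Delta(H)\le\eta$ and $\lambda_1(H_I)\ge z$.

\emph{Step 2: the profile of the eigenvector.} Let $v\in\F^\ell$ be a unit top eigenvector of $H_I$. Call an index $i$ \emph{large} if $\gamma>0$ and $|v_i|>n^{-3/8}$. There are at most $n^{3/4}$ large indices. Let $w=\sqrt{sn}\,v$, where $s=O(1)$ will be chosen in Step 4. Write $\psi=|w|^2=\psi'+\psi''$, where $\psi''$ is the restriction of $\psi$ to the large indices, and let $\mu=\norm{S\psi}_\infty$.

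Let $\bar\psi$ be the average of $\psi'$ over consecutive blocks of length $d=\lfloor\sqrt n\rfloor$, extended by zero to all integers. Set
\[
n'=n+4d,\qquad\theta'=\theta\sqrt{n/n'},\qquad u(x)=\theta\,\bar\psi_{\lceil n'x\rceil}.
\]
If $|i-j|\le b$, then the blocks containing $i$ and $j$ lie in a common interval of length $n'/2$. Therefore $\inn{\psi'}{S\psi'}\le n'Q(u)/\theta'^2$, and
\begin{equation}\label{eq:coarse}
\theta\norm{\psi'}_1-\sum_i\log(1+\theta\bar\psi_i)-\tfrac12\inn{\psi'}{S\psi'}\ge n'J_{\theta'}(u).
\end{equation}
Let $g$ be $m+\bar\psi$ rounded up to multiples of $1/n$. Let $\hat w$ be the restriction of $w$ to the large indices, with real and imaginary parts rounded to multiples of $1/n$. The pair $(g,\hat w)$ belongs to a deterministic set of size $e^{o(n)}$. For each fixed pair, the random variable
\[
\mathcal Z_{g,\hat w}(H)=\int\exp\big(\tfrac\beta2\inn y{Hy}-\Lambda(y)\big)\,\cN(\hat w,[g])(dy)
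\]
has mean one.

\emph{Step 3: a lower bound on $\mathcal Z$.} Let $\E'$ denote expectation over $y\sim\cN(w,\Sigma)$. By Jensen's inequality and the formula for the relative entropy of two Gaussian laws,
\[
\frac2\beta\log\mathcal Z_{g,\hat w}\ge\E'\inn y{Hy}-\frac2\beta\E'\Lambda(y)-\Big(\sum_i\frac{\Sigma_{ii}+|w_i-\hat w_i|^2}{g_i}-\ell+\sum_i\log g_i-\log\det\Sigma\Big).
\]
The first term is $\Tr H\Sigma+\inn w{Hw}\ge\ell m^2+z\norm\psi_1-O(\eta n)$. Since $g$ is constant on blocks, $\sum_i(m+\psi'_i)/g_i\le\ell$. So the expression in parentheses is at most
\[
\sum_i\log(1+\theta\bar\psi_i)+\ell m^2/2+O(\eta n).
\]
For the middle term, \eqref{eq:mgf} gives $\frac2\beta\Lambda(y)\le\frac{1+o(1)}2\inn{|y|^2}{S|y|^2}+C_0\gamma\mathcal R(y)$, where
\[
\mathcal R(y)=\sum_{i\ne j}S_{ij}|y_iy_j|^2\Big(1\wedge\frac{|y_iy_j|}{\sqrt n}\Big)+\frac1n\sum_i|y_i|^4.
\]
The covariance of $|y_i|^2$ and $|y_j|^2$ is at most $2|\Sigma_{ij}|^2+4|\Sigma_{ij}w_iw_j|$. Summed against $S$, these terms are $O(\sqrt n)$ because $\norm\Sigma_\HS^2=O(n)$. Using also $\mu\le s=O(1)$, we obtain
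\[
\E'\inn{|y|^2}{S|y|^2}\le\ell m^2+2m\norm\psi_1+\inn{\psi'}{S\psi'}+2\mu\norm{\psi''}_1+O(\eta n).
\]

If $\gamma>0$, we must also estimate $\mathcal R$. If neither $i$ nor $j$ is large, then $\E'|y_iy_j|^3/\sqrt n=O(n^{-1/4}(1+\psi_i)(1+\psi_j))$. Such pairs contribute $o(n)$, as do the diagonal terms at indices that are not large. For large $i$, we compare $|y_j-w_j|$ with $|w_j|$ to get
\[
|y_j|^2\Big(1\wedge\frac{|y_iy_j|}{\sqrt n}\Big)\le4\psi_j+8\,\frac{|y_i|\,|y_j-w_j|^3}{\sqrt n}.
\]
We have $(\E'|y_i|^6)^{1/6}\le|w_i|+O(1)$ and $\psi_i\le\mu n$. We also have $\sum_jS_{ij}\Sigma_{jj}^{3/2}\le2$ if $\eta$ is small. By the Cauchy--Schwarz inequality, the terms involving $i$, including the diagonal one, contribute at most $C_0(\mu+\sqrt\mu)\psi_i+O(1)$. Hence $\E'\mathcal R\le C_0(\mu+\sqrt\mu)\norm{\psi''}_1+o(n)$.

We add up these estimates. The multiples of $\ell m^2$ cancel and $z-m=\theta$, so \eqref{eq:coarse} gives
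\begin{equation}\label{eq:Z}
\frac2\beta\log\mathcal Z_{g,\hat w}\ge n'J_{\theta'}(u)+\big(1-\mu-C_0\gamma(\mu+\sqrt\mu)\big)\norm{\psi''}_1-O(\eta n).
\end{equation}

\emph{Step 4: the choice of $s$.} If $\gamma=0$, then $\psi''=0$, and we choose $s$ so that $u$ is maximal for $J_{\theta'}$. Then $J_{\theta'}(u)\ge\cI(\theta')>0$. Cutting the support of $u$ into intervals of length $1/2$ gives $\norm u_1^2=O(Q(u))$, while $Q(u)\le2\theta'^2\norm u_1$. Thus $s=O(1)$, as required.

If $\gamma>0$, fix $\mu_0>0$ with $\mu_0+C_0\gamma(\mu_0+\sqrt{\mu_0})\le1/2$, and set $\iota=2h(\mu_0/6)\le\mu_0/6$. Increase $s$ from zero until $u$ is maximal or $\mu=\mu_0$. Then $s\le R\mu_0$. In the first case, $J_{\theta'}(u)\ge\cI(\theta')$. In the second, $J_{\theta'}(u)\ge\int h(u)\ge0$ by \eqref{eq:h}, and $\psi$ has mass $\mu_0n$ on an arc of length $n$. So either $\norm{\psi''}_1\ge\mu_0n/2$, or $u$ has mass at least $\mu_0/3$ on an interval of length $2$. In the latter event, $\int h(u)\ge\iota$ by Jensen's inequality.

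In every case, the right side of \eqref{eq:Z} is at least $n(\cI(\theta')\wedge\iota)-O(\eta n)$, and $\cI(\theta')\to\cI(\theta)$. We conclude by applying Markov's inequality to each of the $e^{o(n)}$ variables $\mathcal Z_{g,\hat w}$ and letting $\eta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:critical} and \ref{thm:criterion}(ii)}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We prove (i) under the weaker assumption $\limsup n/\log N\le c$. By symmetry, it suffices to consider $+\Xi$. Fix $1<\theta<\theta_c$ and a small $\eps>0$ with $\beta c(\cI(\theta)+\eps)<2$. Take $R$ and $\ell$ from Proposition \ref{prop:lower}.

Resample at the level $\log n$, and let $H$ be the conditional expectation, given $Y$, of the off-diagonal part of $\Xi$. For $i\neq j$ in the band, $\sqrt nH_{ij}=\pr(|X_{ij}|\le\log n)(Y_{ij}-\E Y_{ij})$. So $H$ is an RBM whose unnormalized entries are bounded by $2\log n$. Choose $\lfloor N/(2\ell)\rfloor$ windows of length $\ell$ at mutual periodic distances greater than $b$. We turn each window into an RBM of dimension $\ell$ by filling its corners with independent signs. This does not affect the principal submatrices on intervals of length $Rn$.

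The events of Proposition \ref{prop:lower} for these windows are independent, and each has probability at least $N^{-1+\delta}$ for some $\delta>0$. With probability tending to one, at least $k$ of them occur. We obtain $Y$-measurable unit vectors $x_1,\dots,x_k$, with supports at mutual distances greater than $b$, such that $\inn{x_j}{Hx_j}\ge\rho(\theta)-\eps$. Given $Y$, the off-diagonal part of $\inn{x_j}{(\Xi-H)x_j}$ is centered, with variance $o(1/n)$ by \eqref{eq:resample}. The diagonal part has first absolute moment $O(n^{-1/2})$. Since $\inn{x_j}{\Xi x_{j'}}=0$ for $j\ne j'$, the min-max principle gives $\lambda_k(\Xi)\ge\rho(\theta)-\eps-o(1)$. This proves (i).

If $n/\log N\to0$, then the above applies to every $c>0$, and $\theta_c\to\infty$ as $c\to0$. The last assertion of the theorem then follows from Proposition \ref{prop:super}(i)--(ii).

For (ii) and (iii), we may center the diagonal, so that \eqref{eq:mgf} holds. Assume that $c>c_0:=2/\iota$, which is no restriction when $\gamma=0$. Fix $\theta>\theta_c$ and $R\ge2$. The restriction of $\pm\Xi$ to an arc of length $Rn$ can be completed with Gaussian entries to a matrix as in Proposition \ref{prop:upper}. Since $\beta c(\cI(\theta)\wedge\iota)>2$, a union bound over the $N$ arcs shows that $\max_I\norm{\Xi_I}\le\rho(\theta)$ with probability tending to one. On this event, Lemma \ref{lem:local} gives $(1-1/R)\norm\Xi\le\rho(\theta)$. Together with (i), this proves that $\lambda_k(\pm\Xi)\to\rho(\theta_c)$ for every fixed $k$. It remains to apply Proposition \ref{prop:super}(iii).
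\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii)]
By Proposition \ref{prop:super}(iv), the classical transition is equivalent to $\norm\Xi\to2$. If $b_N\gg\log N$, then by part (i) this is equivalent to $\rho(\norm L)\to2$, which is the stated condition. Otherwise, $n\le c\log N$ along a subsequence for some finite $c$. Along it, the preceding proof gives $\norm\Xi\ge\rho(\theta_c)-o(1)$, and $\rho(\theta_c)>2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tails}}

\begin{proof}[Necessity]
Suppose that the classical transition holds. By Theorem \ref{thm:criterion}, $n\gg\log N$ and $\norm L\le1+o(1)$. The entries of $\Xi-L$ are uniformly $o(1)$, so $\max_{i<j}|\Xi_{ij}|\le1+o(1)$. This is a maximum of $N(n-1)/2$ i.i.d.\ variables, whence $Nn\pr(|Z|>t\sqrt n)\to0$ for all $t>1$. This proves necessity in (i). For (ii), apply the same conclusion with $n\sim\eps W$ for each small $\eps>0$.
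\end{proof}

For sufficiency, we first extract a bound on the whole tail from \eqref{eq:tail}. Suppose that $W/\log^{2/\alpha}N$ is eventually nondecreasing, that \eqref{eq:tail} holds for a given $t$, and that $t'>t$. Let $x_0$ be a large constant. For $x_0\le x\le t\sqrt{W(N)}$, let $N'\le N$ be the largest integer with $t\sqrt{W(N')}\le x$. Then $x\le t'\sqrt{W(N')}$. By monotonicity, $\log N'\ge(W(N')/W(N))^{\alpha/2}\log N$. Applying \eqref{eq:tail} at $N'$, and using $N'\ge W(N')$, we get
\begin{equation}\label{eq:alltail}
\pr(|Z|>x)\le\frac{t'^2}{x^2N'},\qquad N'\ge\max\Big\{(x/t')^2,\ N^{(x/(t'\sqrt W))^\alpha}\Big\}.
\end{equation}
Moreover, with probability tending to one, no $X_{ij}$ in the band exceeds $t\sqrt W$ in modulus. The contribution of such values to the centering in $L$ has norm at most $\sqrt n\,\E[|Z|;|Z|>t\sqrt W]=o(1)$. So it suffices to bound $\norm{L'-\E L'}$, where
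\[
L'=n^{-1/2}B\circ X',\qquad X'_{ij}=X_{ij}\indc{K_N<|X_{ij}|\le t\sqrt W}.
\]

\begin{proof}[Sufficiency in (i)]
Fix $t>1$, and take $\alpha=1$ and $t'=t^2$. Let $s_0=\log^{-3/4}N$ and $K_N=s_0\sqrt W$, which is an admissible cutoff. For an edge or loop $e$ of the band, let $\zeta_e=|X'_e|/\sqrt W$. By \eqref{eq:alltail}, $\pr(\zeta_e>s)\le t^4(Ws^2)^{-1}N^{-s/t^2}$ for $s_0\le s\le t$. Integration by parts gives
\[
q:=n\max_e\E\big[N^{\zeta_e/t^3};\zeta_e>0\big]\le Cs_0^{-2}(\log N)\,N^{-s_0(t^{-2}-t^{-3})}\to0.
\]
In particular, $\norm{\E L'}\le Cq\to0$. There are at most $N(4n)^k$ connected sets of $k$ edges. By Markov's inequality, the probability that some connected set of edges with all $\zeta_e>0$ has $\sum\zeta_e>t^4$ is at most
\[
N^{-t}\sum_{k\ge1}N(4n)^k(q/n)^k\to0.
\]
The matrix $L'$ is block diagonal with respect to the connected components of its support. The norm of each block is at most the sum of $|L'_e|$ over its edges. Hence $\norm L\le t^4+o(1)$ for every $t>1$, and Theorem \ref{thm:criterion} applies.
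\end{proof}

\begin{proof}[Sufficiency in (ii)]
Let $n\asymp W$, fix $t\le1/2$, and take $\alpha=2$ and $t'=2t$. The geometric mean of the two bounds on $N'$ in \eqref{eq:alltail} gives
\[
\pr(|Z|>x)\le x^{-3}e^{-x^2/\Gamma^2}\quad(x_0\le x\le t\sqrt W),\qquad\Gamma^2=\frac{8t^2W}{\log N}\to\infty.
\]
Since $x^{2k-2}e^{-x^2/\Gamma^2}\le(k-1)!\,\Gamma^{2k-2}$, integration by parts shows that for all $k\ge1$,
\[
\E|X'_{ij}|^{2k}\le3K_N^{-1}k!\,\Gamma^{2k-2}\le\E(\Gamma\delta_{ij}g_{ij})^{2k}.
\]
Here the $g_{ij}$ are standard Gaussian variables and the $\delta_{ij}$ are Bernoulli variables of mean $3/(K_N\Gamma^2)$, all independent up to symmetry. Let $G=\Gamma n^{-1/2}B\circ\delta\circ g$ and $p=\lceil\log N\rceil$. Symmetrizing and comparing trace moments term by term, we get $\E\norm{L'-\E L'}\le2(\E\Tr G^{2p})^{1/(2p)}$. The largest row sum of $B\circ\delta$ has $L^p$ norm at most $C(n/(K_N\Gamma^2)+p)$. Applying \ref{F2} conditionally on $\delta$, we obtain
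\[
\E\norm{L'-\E L'}\le C\big(K_N^{-1/2}+\Gamma\sqrt{p/n}\big)\le Ct+o(1),
\]
where $C$ does not depend on $t$. Hence $\norm L\to0$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{thebibliography}{BCSvH24}
\bibitem[Agg19]{Agg19} A. Aggarwal, \emph{Bulk universality for generalized Wigner matrices with few moments}, Probab. Theory Related Fields \textbf{173} (2019).
\bibitem[ADK21]{ADK21} J. Alt, R. Ducatez, and A. Knowles, \emph{Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs}, Ann. Probab. \textbf{49} (2021).
\bibitem[ASTY24]{ASTY24} D. J. Altschuler, P. Oliveira Santos, K. Tikhomirov, and P. Youssef, \emph{On spectral outliers of inhomogeneous symmetric random matrices}, arXiv:2401.07852.
\bibitem[Au23]{Au23} B. Au, \emph{BBP phenomena for deformed random band matrices}, arXiv preprint, April 2023.
\bibitem[Aug16]{Aug16} F. Augeri, \emph{Large deviations principle for the largest eigenvalue of Wigner matrices without Gaussian tails}, Electron. J. Probab. \textbf{21} (2016).
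\bibitem[BBP05]{BBP05} J. Baik, G. Ben Arous, and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005).
\bibitem[BCSvH24]{BCSvH24} A. S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel, \emph{Matrix concentration inequalities and free probability II}, arXiv:2406.11453.
\bibitem[BvH16]{BvH16} A. S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016).
\bibitem[BGN11]{BGN11} F. Benaych-Georges and R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011).
\bibitem[BGP14]{BGP14} F. Benaych-Georges and S. P\'ech\'e, \emph{Localization and delocalization for heavy tailed band matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014).
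\bibitem[CDG23]{CDG23} N. A. Cook, R. Ducatez, and A. Guionnet, \emph{Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices}, arXiv:2302.14823.
\bibitem[Dia22]{Dia22} S. Diaconu, \emph{More limiting distributions for eigenvalues of Wigner matrices}, arXiv:2203.08712.
\bibitem[DGH24]{DGH24} R. Ducatez, A. Guionnet, and J. Husson, \emph{Large deviation principle for the largest eigenvalue of random matrices with a variance profile}, arXiv:2403.05413.
\bibitem[GHLZ26]{GHLZ26} R. Geng, Z. He, D.-Z. Liu, and G. Zou, \emph{BBP transition for deformed inhomogeneous random matrices}, arXiv:2610.24796.
\bibitem[GLZ24]{GLZ24} R. Geng, D.-Z. Liu, and G. Zou, \emph{Outliers for deformed inhomogeneous random matrices}, arXiv:2407.12182.
\bibitem[GH20]{GH20} A. Guionnet and J. Husson, \emph{Large deviations for the largest eigenvalue of Rademacher matrices}, Ann. Probab. \textbf{48} (2020).
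\bibitem[Han24]{Han24} Y. Han, \emph{Deformed Fr\'echet law for Wigner and sample covariance matrices with tail in crossover regime}, arXiv:2402.05590.
\bibitem[LvHY18]{LvHY18} R. Lata{\l}a, R. van Handel, and P. Youssef, \emph{The dimension-free structure of nonhomogeneous random matrices}, Invent. Math. \textbf{214} (2018).
\bibitem[Noi21]{Noi21} N. Noiry, \emph{Spectral measures of spiked random matrices}, J. Theoret. Probab. \textbf{34} (2021).
\bibitem[P\'ec06]{Pec06} S. P\'ech\'e, \emph{The largest eigenvalue of small rank perturbations of Hermitian random matrices}, Probab. Theory Related Fields \textbf{134} (2006).
\bibitem[Sod10]{Sod10} S. Sodin, \emph{The spectral edge of some random band matrices}, Ann. of Math. \textbf{172} (2010).
\bibitem[Tal95]{Tal95} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995).
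\bibitem[TY21]{TY21} K. Tikhomirov and P. Youssef, \emph{Outliers in spectrum of sparse Wigner matrices}, Random Structures Algorithms \textbf{58} (2021).
\end{thebibliography}

\end{document}
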